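# $\mathcal N=4$ Super Covering Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct super covering maps for symmetric product orbifolds with $\mathcal N=(4,4)$ supersymmetry and use them to evaluate correlators of half-BPS multiplets in closed form. The maps are ordinary coverings whose branch points are displaced by Grassmann variables. They exist uniquely for all twists and genera, and correlators lift to them without a Liouville factor. For any seed theory, a sphere covering of degree $N$ contributes to the $n$-point function of BPS twist superfields the $\frac c6$-th power of an $(N-1)\times(N-1)$ determinant. For $\mathbb T^4$ we evaluate the contribution of every covering, of any genus, to every half-BPS correlator. We also write the $\mathcal N=1$ twist correlator as a determinant and decide when the odd modulus of a three-point $\mathcal N=1$ covering vanishes.

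## 1 Introduction

Correlators of symmetric product orbifolds are sums over branched coverings [1,2], and these coverings reappear as worldsheets of the tensionless string on $\mathrm{AdS}_3\times S^3\times\mathbb T^4$ [3]. In [4], Nairz promoted them to maps between $\mathcal N=1$ super Riemann surfaces. These super covering maps lift a superfield as a whole, determine the correlator of twist superfields, and solve certain worldsheet Ward identities. A superspace treatment of the worldsheet has since been given in [5].

The orbifolds relevant to holography have $\mathcal N=(4,4)$ supersymmetry, of which this formalism uses only a small part. It also needs Ramond punctures at even twist, its closed formula is restricted to genus zero, and the super covering map has to be solved for case by case.

In this paper we remove these restrictions for half-BPS multiplets. The result is easiest to state for a sphere covering
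$$\Gamma(z)=z+\sum_{a=1}^{N-1}\frac{C_a}{z-\lambda_a}\,.\tag{1.1}$$
Regard $\Omega_{aa}=\log C_a$ and $\Omega_{ab}=\log(\lambda_a-\lambda_b)$ as functions of the branch points $x_i$, and write $\partial_i=\partial/\partial x_i$. For any seed with $c=6k$, the contribution of $\Gamma$ to the correlator of the lightest half-BPS multiplets of twists $w_i$ is
$$\Big\langle\prod_{i=1}^n\Sigma_{w_i}(\mathbf x_i)\Big\rangle_\Gamma=\bigg|\det\Big[\Big(\sum_i y_i\partial_i-\sum_{i,j}\rho_i\tilde\rho_j\,\partial_i\partial_j\Big)\Omega_{ab}\Big]\bigg|^{2k}.\tag{1.2}$$
Here $y_i$ is an R-symmetry polarisation, and the odd variables $\rho_i,\tilde\rho_i$ generate the superpartners. For $\mathbb T^4$ the formula extends to all half-BPS operators and all genera.

### 1.1 BPS correlators in the symmetric orbifold

In the usual method [6], a chiral primary lifts to a spectrally flowed operator or a spin field. The correlator of the lifted operators is multiplied by a Liouville factor, and each supercharge requires a further contour integral. This has produced three-point functions [6,7], extremal correlators [8], and many families of four-point functions, see for example [9,10]. To our knowledge, no closed formula has been given for complete multiplets with arbitrary multiplicity, twists and polarisations.

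We use a topological twist. It was suggested in this setting in [8] and carried out for the chiral ring in [11]. The twisted $\mathcal N=4$ algebra is that of [12], superfields of the type we use appear in [13], and the geometry is a version of semi-rigid geometry [14]. Our main observation is that all generators which move a half-BPS operator through its superspace lie in an anomaly-free subalgebra. The twist therefore computes the full position-dependent correlators, and not only the topological ones.

### 1.2 Overview

Section 2 describes the superspace, and Section 3 constructs the super covering maps. In Section 4 we derive the lifting formula (4.2), the determinant (4.4), and the all-genus formula (4.8). Section 5 returns to $\mathcal N=1$ and answers a question left open in [4]. Our inputs are the covering space prescription and the operator formalism of conformal field theory. We do not study the worldsheet side of the duality.

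## 2 Half-BPS superspace

The seed $X$ is a unitary $\mathcal N=(4,4)$ theory with $c=6k$. We assume that it is invariant under spectral flow and has fermion parity $(-1)^{2J^3_0+2\bar J^3_0}$, as for the sigma models on $\mathbb T^4$ and K3. We display only left-movers. Right-movers have independent superspace coordinates, and $|F|^2$ means $F$ times its right-moving counterpart.

### 2.1 The twisted algebra

We normalise $[J^+_m,J^-_n]=2J^3_{m+n}+km\,\delta_{m+n,0}$. Let $G,\tilde G$ be the two supercurrents of $J^3$ charge $-\frac12$, and set
$$\mathsf L_n=L_n-(n+1)J^3_n,\quad \mathsf G_n=G_{n+\frac12},\quad\tilde{\mathsf G}_n=\tilde G_{n+\frac12},\quad\mathsf K_n=J^-_{n+1}.$$
With a suitable normalisation of the supercurrents, the only non-zero brackets among these modes are
$$[\mathsf L_m,\mathsf Y_n]=(m-n)\mathsf Y_{m+n}\quad(\mathsf Y=\mathsf L,\mathsf G,\tilde{\mathsf G},\mathsf K),\qquad\{\mathsf G_m,\tilde{\mathsf G}_n\}=(m-n)\mathsf K_{m+n}.$$
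The central term $\frac{c-6k}{12}m(m^2-1)$ vanishes.

Introduce odd variables $\theta,\tilde\theta$ with $\int d^2\theta\,\theta\tilde\theta=1$. To an even vector field $u=\sum_nz^{n+1}(u_n+\theta\rho_n+\tilde\theta\tilde\rho_n+\theta\tilde\theta y_n)$ we assign
$$\mathcal L[u]=\sum_n\big(u_n\mathsf L_n+\rho_n\mathsf G_n+\tilde\rho_n\tilde{\mathsf G}_n+y_n\mathsf K_n\big).$$
The brackets then read
$$\big[\mathcal L[u],\mathcal L[u']\big]=\mathcal L[u'\partial u-u\,\partial u'].\tag{2.1}$$
This is the algebra of $\theta$-dependent changes of the coordinate $z$.

### 2.2 Superfields

A point of half-BPS superspace is an even function of $\theta,\tilde\theta$,
$$\mathbf x=x+\theta\rho+\tilde\theta\tilde\rho+\theta\tilde\theta\,y.$$
A chiral primary $\alpha$ is a state with $\mathsf L_0\alpha=0$. Its superfield is the translate by $e^{\mathcal L[\mathbf x]}$,
$$\alpha(\mathbf x)=\big(e^{\rho G_{-1/2}+\tilde\rho\tilde G_{-1/2}+yJ^-_0}\alpha\big)(x),$$
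and contains the entire short multiplet.

Unitarity gives $\mathsf L_0\ge0$, so all positive twisted modes annihilate $\alpha$. It also gives $\mathsf G_0\alpha=\tilde{\mathsf G}_0\alpha=0$. The mode $\mathsf K_0=J^-_1$ can act non-trivially, and it maps chiral primaries to chiral primaries.

For a holomorphic function $F$ of several points, Taylor expansion gives
$$\int d^2\theta\,F(\mathbf x_1,\dots,\mathbf x_n)=\mathfrak DF,\qquad\mathfrak D=\sum_iy_i\partial_i-\sum_{i,j}\rho_i\tilde\rho_j\,\partial_i\partial_j.\tag{2.2}$$
For example, with $x_{12}=x_1-x_2$ and so on, the superpropagator is
$$d_{12}=\mathfrak D\log x_{12}=\frac{y_{12}}{x_{12}}+\frac{\rho_{12}\tilde\rho_{12}}{x_{12}^2}.$$

### 2.3 Super surfaces

We twist both chiralities. The twisted theory has integer spins and no conformal anomaly [15]. It assigns an amplitude $\mathcal A_S(v_r,\varphi_r)$ to a Riemann surface $S$ with states $v_r$ inserted through local parametrisations $t\mapsto\varphi_r(t)$. We use three standard properties.

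1. Replacing $\varphi_r$ by $\varphi_r\circ\psi$ is equivalent to replacing $v_r$ by $U(\psi)v_r$. Here $U$ is a representation of the reparametrisations, with $U(\psi)=e^{\mathcal L[u]}$ if $\psi$ is the time-one flow of $u$.
2. If $u$ is a $\theta$-dependent meromorphic vector field with poles only at the punctures, then $\sum_r\mathcal L[\varphi_r^*u]$ annihilates the amplitude. This holds because all four currents are quadratic differentials.
3. A correlator of the physical theory on the plane is the twisted amplitude with one more state at infinity, inserted in the coordinate $1/z$. This state is the spectral flow of the vacuum,
$$\varpi=\tfrac1{k!}(J^+_{-1})^k|0\rangle,$$
taken in both chiralities. It is a chiral primary. We normalise amplitudes so that $\langle1\rangle=1$.

By (2.1), $U$ extends to maps $t\mapsto t+\varepsilon(t,\theta,\tilde\theta)$ where $\varepsilon$ is meromorphic in $t$ and vanishes at $\theta=\tilde\theta=0$. Each such map is the flow of a unique nilpotent vector field. The exponentials terminate inside amplitudes, since $\mathsf G,\tilde{\mathsf G},\mathsf K$ all lower the $J^3$ charge.

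A *super surface* $\mathbf S$ is glued from patches by transition functions $z'=z'(z,\theta,\tilde\theta)$, with the same $\theta,\tilde\theta$ in every patch. Setting these to zero gives an ordinary surface $S$.

Suppose that $\mathbf S$ has at least one puncture, with parametrisations $\boldsymbol\varphi_r$. The punctured surface $S$ is affine, so $\mathbf S$ is trivial away from the punctures. Choose a trivialisation $\kappa$ which is meromorphic at the punctures and is the identity at $\theta=\tilde\theta=0$, and define
$$\mathcal A_{\mathbf S}(v_r,\boldsymbol\varphi_r)=\mathcal A_S\big(U(\varphi_r^{-1}\circ\kappa\circ\boldsymbol\varphi_r)\,v_r,\ \varphi_r\big).\tag{2.3}$$
Two choices of $\kappa$ differ by the flow of a global meromorphic vector field. By property 2, the amplitude is independent of the choice.

On the sphere we can take $\kappa$ to be the identity in a global coordinate. Consider a chiral primary inserted through $\boldsymbol\varphi(t)=\mathbf z+\mathbf c\,t+O(t^2)$. Then
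$$U(\boldsymbol\varphi)\,\alpha=e^{\mathcal L[\mathbf z]}\,e^{\mathcal L[t\log\mathbf c]}\alpha=\big(e^{\gamma J^-_1}\alpha\big)(\mathbf z),\qquad\gamma=\int d^2\theta\,\log\mathbf c.\tag{2.4}$$

### 2.4 Free fields

The four bosonic currents and four fermions of $\mathbb T^4$ form two odd superfields,
$$\Psi^A=\psi^{-A}+\theta j^A+\tilde\theta\tilde\jmath^A+\theta\tilde\theta\,\partial\psi^{+A},\qquad A=1,2.$$
For pairs $P=(P^1,P^2)$ of odd functions of $\theta,\tilde\theta$, define the symmetric product $P\cdot P'=P^1P'^2+P'^1P^2$. We normalise the fields so that $\Psi_P=\int d^2\theta\,P\cdot\Psi$ satisfies
$$\Psi_P(z)\Psi_{P'}(z')\sim\frac{\int d^2\theta\,P\cdot P'}{(z-z')^2}.\tag{2.5}$$
The twisted generators then take the Sugawara form $\mathcal L[u]=\oint\frac{dz}{2\pi i}\int d^2\theta\,u\,\tfrac12\Psi\cdot\Psi$.

Vertex operators with $\Psi(z)V_P(0)\sim PV_P/z$ carry charges $P=\chi+\theta p+\tilde\theta\tilde p$. The four numbers $p^A,\tilde p^A$ are the torus momentum, whose square is $\int d^2\theta\,P\cdot P$. At zero momentum, $V_\chi=e^{\chi\cdot\psi^+}$ generates the chiral primaries. With $\int d^2\chi\,\chi^1\chi^2=1$ we have
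$$V_0=1,\qquad J^-_1V_\chi=\chi^1\chi^2\,V_\chi,\qquad\int d^2\chi\,V_\chi=\varpi.\tag{2.6}$$
Translation by $\mathbf z$ substitutes $\mathbf z$ for the argument of $\Psi$. Wick's theorem therefore gives
$$\Big\langle\prod_rV_{\chi_r}(\mathbf z_r)\Big\rangle=\exp\sum_{r<s}\chi_r\cdot\chi_s\int d^2\theta\,\log(\mathbf z_r-\mathbf z_s).\tag{2.7}$$

## 3 Super covering maps

### 3.1 Definition

An *$\mathcal N=4$ super covering map* is a super surface $\mathbf S$ with a meromorphic function $\boldsymbol\Gamma(z,\theta,\tilde\theta)$ which is unramified except at $n$ points $\mathbf z_i$. Near these points we require
$$\boxed{\ \boldsymbol\Gamma(z)=\mathbf x_i+\mathbf a_i\,(z-\mathbf z_i)^{w_i}+O\big((z-\mathbf z_i)^{w_i+1}\big)\ }\tag{3.1}$$
with $\mathbf a_i$ invertible. The integers $w_i\geq1$ may be even or odd, and the $x_i$ are finite. At $\theta=\tilde\theta=0$ we recover an ordinary covering $\Gamma:S\to\mathbb{CP}^1$. We denote its degree by $N$, its genus by $g$, and its poles by $\lambda_1,\dots,\lambda_N$.

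### 3.2 Properties

*For given $\mathbf x_i$, every ordinary covering has a unique extension to a super covering map. It is obtained by substituting $x_i\to\mathbf x_i$ in the ordinary covering data.*

For existence, recall that varying the critical values $x_i$ gives a holomorphic family of coverings. Evaluate this family at $\mathbf x_i$. The Taylor expansion in $\mathbf x_i-x_i$ stops at second order and preserves (3.1).

For uniqueness, take two extensions $\boldsymbol\Gamma,\boldsymbol\Gamma'$. Away from the ramification points, each of them (or its reciprocal, at a pole) is a local coordinate. There is hence exactly one identification of the two surfaces which carries $\boldsymbol\Gamma$ to $\boldsymbol\Gamma'$ and is trivial at $\theta=\tilde\theta=0$. Near $\mathbf z_i$, the function $(\boldsymbol\Gamma-\mathbf x_i)^{1/w_i}$ is a coordinate on either surface by (3.1). In these coordinates the identification is the identity, so it extends across $\mathbf z_i$.

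The map distinguishes local parametrisations at the ramification points and at the poles,
$$\boldsymbol\Gamma\big(\boldsymbol\varphi_i(t)\big)=\mathbf x_i+t^{w_i},\qquad\boldsymbol\Gamma\big(\boldsymbol\varphi_a(t)\big)=1/t.\tag{3.2}$$

### 3.3 Genus zero

For $g=0$ we fix the Möbius freedom by the normal form (1.1), with $\lambda_N=\infty$. Let $r,s$ label the finite punctures, with $z_a=\lambda_a$ for a pole. The derivatives $c_r=\partial\varphi_r(0)$ are $c_i=a_i^{-1/w_i}$ and $c_a=C_a$. We define
$$\Omega_{rr}=\log c_r,\qquad\Omega_{rs}=\log(z_r-z_s)\quad(r\ne s).\tag{3.3}$$
The branches of the logarithms drop out of the symmetric matrix $\mathfrak D\Omega$.

The entries $\mathfrak D\Omega_{ab}$ can be computed from $\Gamma$ alone, without varying it. By the ramification condition, $\partial_i\Gamma=\delta_{ij}+O((z-z_j)^{w_j-1})$ near $z_j$. The variation of $z$ at fixed $x=\Gamma(z)$ is $-\partial_i\Gamma/\partial\Gamma$. This rational function vanishes at infinity. Its only pole is at $z_i$, where it has the polar part of $-1/\partial\Gamma$. Therefore
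$$\partial_iz\big|_x=\operatorname*{Res}_{u=z_i}\frac{du}{(u-z)\,\partial\Gamma(u)}.\tag{3.4}$$

Put $h_a(z)=1/\big((z-\lambda_a)\partial\Gamma(z)\big)$. Inserting $z=\lambda_a+C_a/x+\dots$ into (3.4) gives the first of the formulae
$$\begin{aligned}\partial_i\Omega_{ab}&=\operatorname*{Res}_{z=z_i}h_ah_b\,d\Gamma,\\ \partial_i\partial_j\Omega_{ab}&=\operatorname*{Res}_{z=z_i}\operatorname*{Res}_{u=z_j}\frac{h_a(z)h_b(u)+h_b(z)h_a(u)}{(z-u)^2}\,dz\,du\qquad(i\neq j).\end{aligned}\tag{3.5}$$
For the second, write the first as an integral over a fixed contour in the $x$-plane. Then differentiate $h_a=\partial_x\log(z-\lambda_a)$ using (3.4).

Finally, translation invariance gives $\sum_j\partial_j\Omega_{ab}=0$, and so
$$\mathfrak D\Omega_{ab}=\sum_iy_i\,\partial_i\Omega_{ab}+\sum_{i<j}\rho_{ij}\tilde\rho_{ij}\,\partial_i\partial_j\Omega_{ab}.\tag{3.6}$$

> **Example.** For $w_1=w_2=2$, the map is $\boldsymbol\Gamma=z+\mathbf C/(z-\boldsymbol\lambda)$ with $\boldsymbol\lambda=\frac12(\mathbf x_1+\mathbf x_2)$ and $\mathbf C=\frac1{16}(\mathbf x_1-\mathbf x_2)^2$. Hence $\mathfrak D\log C=2d_{12}$. The residues (3.5) are $\partial_1\Omega=2/x_{12}$ and $\partial_1\partial_2\Omega=2/x_{12}^2$, in agreement.

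## 4 Coverings in the Orbifold

A gauge-invariant twist operator of $\mathrm{Sym}^M(X)$ is a sum over permutations. A correlator is thus a finite sum over tuples of permutations with trivial product [2]. Each tuple defines a covering, and its contribution is a product over connected components. We write $\langle\cdots\rangle_\Gamma$ for the contribution of one connected component. Sphere coverings dominate connected correlators at large $M$.

### 4.1 Lifting fields

We apply the covering space prescription [1,16] to the twisted theory. It has two parts.

- A state $v^{(w)}$ of a $w$-cycle sector is a seed state $v$, inserted in the coordinate $t$ with $x-x_i=t^w$. The mode $\mathcal L[u\,\partial_x]$ acts on it through the lift of $u\,\partial_x$ to the $t$-disc.
- The amplitude is the seed amplitude on $S$ times a Liouville factor. The exponent of this factor is proportional to the central charge, so here the factor is $1$.

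In particular $\mathsf L_0$ acts as $\mathsf L_0/w$. The chiral primaries of the sector are therefore the states $\alpha^{(w)}$, with $\alpha$ a chiral primary of the seed. Their weights are $h_\alpha+\frac k2(w-1)$ [6]. We write $\Sigma_w=1^{(w)}$ for the lightest one.

By property 3, the physical correlator has $\varpi$ inserted at infinity in each copy. On $S$ this places $\varpi$ at each of the $N$ poles.

Now translate the $i$-th operator from $x_i$ to $\mathbf x_i$, and put $\delta_i=\mathbf x_i-x_i$. The vector field $\delta_i\partial_x$ lifts to $\delta_i\,w_i^{-1}t^{1-w_i}\partial_t$, whose flow is
$$\tau_i(t)=(t^{w_i}+\delta_i)^{1/w_i}.$$
The correlator of superfields is thus
$$\mathcal A_S\big(U(\tau_i)\alpha_i,\varphi_i;\ \varpi,\varphi_a\big).\tag{4.1}$$

On the other hand, the equation $\Gamma\circ\kappa=\boldsymbol\Gamma$ defines a trivialisation $\kappa$ of $\mathbf S$ away from the ramification points. By (3.2) it satisfies
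$$\varphi_i^{-1}\circ\kappa\circ\boldsymbol\varphi_i=\tau_i,\qquad\varphi_a^{-1}\circ\kappa\circ\boldsymbol\varphi_a=\mathrm{id}.$$
Comparing (4.1) with (2.3), we obtain for every seed, all twists and every genus
$$\boxed{\ \Big\langle\prod_i\alpha_i^{(w_i)}(\mathbf x_i)\Big\rangle_\Gamma=\mathcal A_{\mathbf S}\big(\alpha_i,\boldsymbol\varphi_i;\ \varpi,\boldsymbol\varphi_a\big).\ }\tag{4.2}$$
The argument is local on $S$. It applies unchanged when several ramification points lie over one branch point, so multi-cycle operators are included.

At genus zero, $1/\boldsymbol\Gamma=z^{-1}(1+O(z^{-2}))$. The state $\varpi$ at $\lambda_N=\infty$ is annihilated by positive modes, so it turns (4.2) back into a physical seed correlator. Using (2.4) and (2.2),
$$\Big\langle\prod_i\alpha_i^{(w_i)}(\mathbf x_i)\Big\rangle_\Gamma=\Big\langle\prod_{i}\big(e^{\gamma_iJ^-_1}\alpha_i\big)(\mathbf z_i)\prod_{a=1}^{N-1}\big(e^{\gamma_aJ^-_1}\varpi\big)(\boldsymbol\lambda_a)\Big\rangle_X,\qquad\gamma_r=\mathfrak D\Omega_{rr}.\tag{4.3}$$
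Only untwisted half-BPS superfields appear on the right. There are no spin fields, even when some $w_i$ are even.

### 4.2 Correlators at genus zero

Let each $\alpha_i$ be $1$ or $\varpi$, and let $T$ be the set of $i$ with $\alpha_i=\varpi$. The choice may be made independently for the right-movers. For $k=1$, these are the operators usually called $\sigma_w^{\pm\pm}$ and $\sigma_w^{\pm\mp}$. For every seed, the correlator is
$$\boxed{\ \Big\langle\prod_i\alpha_i^{(w_i)}(\mathbf x_i)\Big\rangle_\Gamma=\Big|\det_{r,s\,\in\,T\cup\{a=1,\dots,N-1\}}\mathfrak D\Omega_{rs}\Big|^{2k}.\ }\tag{4.4}$$
For empty $T$ this is (1.2), with matrix entries given by (3.5) and (3.6).

To prove (4.4), note that all states on the right of (4.3) lie in the vacuum representation of the $\mathcal N=4$ algebra. Their correlator factorises into chiral halves and is fixed by the operator products of the currents. It therefore depends on $X$ only through $k$, and we may compute it in $(\mathbb T^4)^k$.

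In that theory each generator is a sum over the $k$ factors. Since $(J^+_{-1})^2|0\rangle=0$ at level one, $\varpi$ is the product of the states $\varpi$ of the factors. The correlator is thus the $k$-th power of its value for $\mathbb T^4$.

For $\mathbb T^4$, equations (2.6) and (2.7) turn the left-moving half of (4.3) into
$$\int\prod_rd^2\chi_r\,\exp\Big(\sum_{r,s}\chi^1_r\,\mathfrak D\Omega_{rs}\,\chi^2_s\Big)=\det\mathfrak D\Omega.$$
The diagonal terms come from $e^{\gamma_rJ^-_1}$, and the others from Wick contractions. This proves (4.4).

> **Example 1.** Set $\rho_i=\tilde\rho_i=0$ and $y_i=x_i$, as in [17], so that $\mathfrak D$ generates dilatations. The quantities $z_r$, $C_a$, $a_i$ have degrees $1$, $2$, $1-w_i$. Hence $\mathfrak D\Omega_{aa}=2$ and $\mathfrak D\Omega_{ii}=1-1/w_i$, while all other entries equal $1$. For every $n$ and every sphere covering,
> $$\det\mathfrak D\Omega=\Big(N-\sum_{i\in T}w_i\Big)\prod_{i\in T}\Big(-\frac1{w_i}\Big).\tag{4.5}$$
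> For $n=2$ this gives the chiral norms $w^k$ of $\Sigma_w$ and $(-1/w)^k$ of $\varpi^{(w)}$.
>
> For $n=3$, global symmetry fixes the dependence on $x_i,y_i$, so (4.5) determines the structure constants. For unit-normalised operators and $k=1$, each chirality contributes, up to a phase,
> $$\frac{1+\sum_i\epsilon_iw_i}{2\sqrt{w_1w_2w_3}},\qquad\epsilon_i=\begin{cases}+1&i\in T,\\-1&i\notin T.\end{cases}$$
> This is the known result [6,7].

> **Example 2.** In an extremal correlator, $h_n=\sum_{i<n}h_i$. At $\rho=\tilde\rho=0$ the only R-symmetry invariant is $\prod_{i<n}y_{in}^{2h_i}$. Setting $y_i=x_i$ shows that each sphere covering contributes $\prod_{i<n}(y_{in}/x_{in})^{2h_i}$ times the $k$-th power of (4.5), per chirality. The sum over coverings is thus proportional to a Hurwitz number, as found in [8,11].

### 4.3 Higher genus

For $X=\mathbb T^4$ we can evaluate (4.2) at every genus. Choose a canonical homology basis of $S$, with normalised holomorphic differentials $\nu_I$ and period matrix $\tau_{IJ}$. Let $E_{rs}$ be the prime form between two punctures, evaluated in the coordinates $t$ of (3.2).

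With the pole $\lambda_N$ as reference point, define the extended period matrix
$$\Omega_{rs}=\log\frac{E_{rs}}{E_{rN}E_{sN}},\quad\Omega_{rr}=-2\log E_{rN},\quad\Omega_{rI}=2\pi i\int_{\lambda_N}^{z_r}\nu_I,\quad\Omega_{IJ}=2\pi i\,\tau_{IJ}.\tag{4.6}$$
At genus zero this reduces to (3.3), up to additive constants. Let $A,B$ run over $i=1,\dots,n$, over $a=1,\dots,N-1$, and over $I=1,\dots,g$. We assign the charges
$$P_i=\chi_i,\qquad P_a=\chi_a,\qquad P_I=\chi_I+\theta p_I+\tilde\theta\tilde p_I.\tag{4.7}$$

The seed amplitude on a general super surface is computed in Appendix A. Insert $\varpi=\int d^2\chi\,V_\chi$ at the poles in (A.1). The integral over $\chi_N$ removes the delta function. By Section 3.2, the extended period matrix of $\mathbf S$ is $\Omega(\mathbf x)$. Then (4.2) becomes
$$\boxed{\ \Big\langle\prod_iV^{(w_i)}_{\chi_i}(\mathbf x_i)\Big\rangle_\Gamma=\sum_{\text{momenta}}\bigg|\int\prod_{a=1}^{N-1}d^2\chi_a\prod_{I=1}^gd^2\chi_I\,\exp\Big(\tfrac12\int d^2\theta\sum_{A,B}P_A\cdot P_B\,\Omega_{AB}(\mathbf x)\Big)\bigg|^2.\ }\tag{4.8}$$
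The left- and right-moving momenta of each handle are summed over the Narain lattice. The remaining integral is a finite-dimensional Gaussian. Expanding in $\chi_i$ and its right-moving partner produces all sixteen multiplets of each twist. Summing over coverings then gives every half-BPS correlator of $\mathrm{Sym}^M(\mathbb T^4)$ at finite $M$.

For the operators $\Sigma_w$ at $\rho=\tilde\rho=0$, the momenta decouple from the $\chi$'s, and
$$\Big\langle\prod_i\Sigma_{w_i}(x_i,y_i)\Big\rangle_\Gamma=\bigg|\det_{A,B\in\{a,I\}}\Big[\sum_iy_i\operatorname*{Res}_{z_i}\frac{\omega_A\,\omega_B}{d\Gamma}\Big]\bigg|^2\,\Theta_{\rm Narain}(\tau,\bar\tau).\tag{4.9}$$
Here $\omega_I=2\pi i\,\nu_I$, while $\omega_a$ has residues $+1,-1$ at $\lambda_a,\lambda_N$ and vanishing $A$-periods. We have used the variational formula (A.2) for $\partial_i\Omega_{AB}$.

> **Example.** Four operators of twist two and $N=2$ give the torus $s^2=R(x)=\prod_i(x-x_i)$. Let $\Pi=\oint_Adx/s$. The two differentials are $2\pi i\,dx/(\Pi s)$ and $-x\,dx/s$, the latter up to a multiple of the former. Using $\operatorname{Res}_{z_i}x^m\,dx/R=2x_i^m/R'(x_i)$, the determinant in (4.9) is
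> $$\frac{16\pi^2}{\Pi^2}\sum_{i<j}\frac{y_iy_j}{\prod_{l\ne i,j}x_{il}x_{jl}}.$$
> This is the $\mathbb Z_2$ twist block $\Pi^{-2}\prod_{i<j}x_{ij}^{-1/2}$ of four bosons [18] times the spin field correlators. As $x_{12}\to0$ we have $\Pi^2\to-4\pi^2/(x_{13}x_{14})$, and the determinant behaves as $(2d_{12})(2d_{34})$. The normalisation thus agrees with factorisation.

## 5 Minimal supersymmetry

We now return to the setting of [4]. The seed has $\mathcal N=1$ supersymmetry with supercurrent $G$ and arbitrary central charge $c$. The covering is a sphere and all twists $w_i=2m_i+1$ are odd. Then $f=(\partial\Gamma)^{-1/2}$ is rational, with a pole of order $m_i$ at $z_i$.

### 5.1 Correlator of twist fields

Let $\boldsymbol\sigma_w=\sigma_w+\vartheta\,G_{-1/2}\sigma_w$ be the superfield of the bare twist operator. In [4] its correlator is expressed through the $\mathcal N=1$ super covering map. We give a formula which needs only $\Gamma$.

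For $\mu=(i,p)$ with $0\le p<m_i$, put $f_\mu=(z-z_i)^pf$. With $\nu=(j,q)$ and $i\neq j$, define
$$\mathsf B_{\mu\nu}=\vartheta_i\vartheta_j\operatorname*{Res}_{z=z_i}\operatorname*{Res}_{u=z_j}\frac{f_\mu(z)f_\nu(u)}{(z-u)^2}\,dz\,du,\qquad\mathsf S_{\mu\nu}=\frac{\partial_{z_i}^p\partial_{z_j}^q}{p!\,q!}\,\frac1{z_i-z_j}.$$
Both are set to zero for $i=j$. These are antisymmetric matrices of size $N-1$, and
$$\boxed{\ \Big\langle\prod_i\boldsymbol\sigma_{w_i}(x_i,\vartheta_i)\Big\rangle_\Gamma=\Big\langle\prod_i\sigma_{w_i}(x_i)\Big\rangle_\Gamma\ \det(1+\mathsf B\mathsf S)^{c/3}.\ }\tag{5.1}$$

To see this, lift the supercharges to the covering sphere. The ratio of the two correlators is
$$R_c=\Big\langle\prod_i\big(1+\vartheta_i\operatorname{Res}_{z_i}fG\,dz\big)\Big\rangle,$$
which is a universal polynomial in $c$. For a product of two seeds the supercurrents add. Since $\vartheta_i^2=0$, this gives $R_{c+c'}=R_cR_{c'}$. Hence $R_c=R_{3/2}^{\,2c/3}$ for $c\in\frac32\mathbb N$. Both sides are polynomials in $c$, because $R_{3/2}-1$ is nilpotent, so the equality holds for all $c$.

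At $c=\frac32$ take $G=\psi j$, with propagators $1/z$ for $\psi$ and $1/z^2$ for $j$. Each point carries at most one supercurrent. Contracting the bosons leaves $\langle\exp(-\frac12\sum\mathsf B_{\mu\nu}\psi_\mu\psi_\nu)\rangle$, where $\psi_\mu=\partial^p\psi(z_i)/p!$. Contracting the fermions gives $\det(1+\mathsf B\mathsf S)^{1/2}$, which proves (5.1).

> **Example.** The $(3,3,3,3)$ covering studied in [4] has $f=(5z^2-10z+4)/\big(\sqrt{-15}\,z(z-1)(z-2)\big)$, with odd coordinates only at $z_3=1$ and $z_4=0$. The two residues multiply to $-\frac2{15}$. Thus $R_c=1+\frac{4c}{45}\vartheta_3\vartheta_4$, in agreement with the component calculation given there.

### 5.2 Three-point coverings

Place the ramification points at $z_1=\infty$, $z_2=1$, $z_3=0$, each over the same value of $x$, and keep only the odd modulus $\vartheta_3$. By [4, Section 4.2.2], the odd coordinate of the third ramification point is $\vartheta_3$ times the sum of the polar and constant Laurent coefficients of $f$ at $0$. Equivalently,
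$$\Theta_3=\vartheta_3\operatorname*{Res}_{z=0}\frac{f(z)\,dz}{z(1-z)}.\tag{5.2}$$
It was observed in [4] that $\Theta_3$ vanishes for many profiles, and the pattern was left open. We now show that
$$\boxed{\ \Theta_3=0\ \text{ identically}\quad\Longleftrightarrow\quad w_1+w_2+w_3\equiv1\pmod 4.\ }\tag{5.3}$$

Let $d=N-w_1=m_2+m_3-m_1$. Since $w_i\le N$ for all $i$, we have $0\le d\le2\min(m_2,m_3)$. The denominator of $\Gamma$ is a Jacobi polynomial of degree $d$ [1], and
$$f=b\,\frac{{}_2F_1(-d,-N;-2m_3;z)}{z^{m_3}(1-z)^{m_2}},$$
where $b\ne0$ is the leading coefficient at $z=0$. For $0\le j\le d$,
$$\operatorname*{Res}_{z=0}\frac{z^j\,dz}{z^{m_3+1}(1-z)^{m_2+1}}=\binom{m_2+m_3}{m_2}\frac{(-m_3)_j}{(-m_2-m_3)_j}.$$
Therefore
$$\Theta_3=\vartheta_3\,b\binom{m_2+m_3}{m_2}\,{}_3F_2(-d,-N,-m_3;\,-2m_3,\,-m_2-m_3;\,1),$$
where the series is summed over $0\leq j\le d$.

The terminating form of Watson's theorem [19] is the identity of rational functions
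$${}_3F_2(-d,\,d+2\xi+2\eta-1,\,\xi;\ 2\xi,\,\xi+\eta;\ 1)=\begin{cases}0&d\text{ odd},\\[2pt]\dfrac{(\frac12)_l\,(\eta)_l}{(\xi+\frac12)_l\,(\xi+\eta)_l}&d=2l.\end{cases}$$
Our series is the case $\xi=-m_3$, $\eta=-m_2$, and the bound on $d$ ensures that no denominator vanishes. Thus $\Theta_3=0$ for odd $d$, while for $d=2l$
$$\Theta_3=\vartheta_3\,b\binom{m_2+m_3}{m_2}\frac{(\frac12)_l\,(-m_2)_l}{(\frac12-m_3)_l\,(-m_2-m_3)_l}.\tag{5.4}$$
This is non-zero because $l\le m_2$. Finally, $d$ is odd exactly when $N$ is even, and $w_1+w_2+w_3=2N+1$. This proves (5.3).

> **Example.** For $(5,3,3)$ we have $d=0$ and $b=-1/\sqrt{30}$, so $\Theta_3=-\sqrt{2/15}\,\vartheta_3$, as in [4]. All the vanishing profiles listed there satisfy (5.3).

## 6 Conclusion and Outlook

We have constructed super covering maps adapted to the half-BPS multiplets of $\mathcal N=4$ symmetric orbifolds. They are obtained from ordinary coverings by the substitution $x_i\to\mathbf x_i$, and correlators lift to them with no anomaly. This led to the determinant (4.4), valid for every seed, and to the formula (4.8) for $\mathbb T^4$ at every genus.

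The ordinary covering map remains an input. For an interacting seed such as K3, equation (4.2) reduces the higher-genus contributions to seed amplitudes, which we have not evaluated.

It was pointed out in [4] that the worldsheet of the hybrid string is semi-rigid, which prevents identifying it with an $\mathcal N=1$ covering surface. The coverings found here are themselves semi-rigid. Whether the worldsheet theory localises on them is an open question, and (4.8) gives the answer that such a calculation would have to reproduce.

## A The $\mathbb T^4$ amplitude on a super surface

Let $\mathbf S$ be a super surface of genus $g$ with insertions $V_{\chi_r}$. Define $\Omega$ by (4.6), with one puncture as reference point, and assign charges as in (4.7). We show that
$$\mathcal A_{\mathbf S}(V_{\chi_r},\boldsymbol\varphi_r)=\sum_{\text{momenta}}\Big|\delta^2\Big(\sum_r\chi_r\Big)\int\prod_Id^2\chi_I\;e^{W}\Big|^2,\qquad W=\tfrac12\int d^2\theta\sum_{A,B}P_A\cdot P_B\,\Omega_{AB},\tag{A.1}$$
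where $\delta^2(\chi)=\chi^1\chi^2$. The argument adapts the chiral splitting of a free boson [20].

**Sewing.** Build $S$ by sewing $g$ pairs of punctures on a sphere. The zero modes of $\psi^+$ give the sphere amplitude a factor $\delta^2(\sum\chi)$. In particular, the pairing of $V_\chi$ with $V_{\chi'}$ is $\delta^2(\chi+\chi')$, whose inverse is $\int d^2\chi\,V_\chi\otimes V_{-\chi}$.

The sum over states in the $I$-th handle therefore consists of an integral over $\chi_I$, a lattice sum, and a sum over oscillators on $V_{P_I}$. Let $Z$ be the chiral block with all charges fixed and the delta function removed. We must show that $Z=e^W$.

**Ward identities.** The field $\Psi$ transforms as a one-form under $\theta$-dependent coordinate changes. Inserted in the block, it has residues $P_r$ at the punctures and $A$-periods $2\pi iP_I$. These data determine a one-form uniquely, so
$$\langle\Psi\rangle=\mathbf p\,Z,\qquad\mathbf p=\sum_AP_A\,\omega_A.$$
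Here $\omega_I=2\pi i\,\nu_I$. The form $\omega_r$ has vanishing $A$-periods, residue $1$ at the $r$-th puncture, and residue $-1$ at the reference point.

Next insert $\Psi(z,\theta)\cdot\Psi(z',\theta')$ and subtract $\mathbf p(z,\theta)\cdot\mathbf p(z',\theta')Z$. The remainder is regular at the punctures and has vanishing $A$-periods. By (2.5), its only singularity is a double pole proportional to $\delta^2(\theta-\theta')$. It is therefore a multiple of $\delta^2(\theta-\theta')$ times the Bergman kernel, and it vanishes at $\theta=\theta'$. Thus
$$\big\langle\tfrac12\Psi\cdot\Psi\big\rangle=\tfrac12\,\mathbf p\cdot\mathbf p\;Z.$$
The projective connection that produces the determinant of an ordinary boson is absent.

**Variation.** Every infinitesimal deformation of $\mathbf S$ and its parametrisations arises by regluing the discs at the punctures with meromorphic vector fields $u_r$. By (2.3) and the last equation,
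$$\delta Z=Z\int d^2\theta\sum_r\operatorname{Res}_r\,u_r\,\tfrac12\,\mathbf p\cdot\mathbf p.$$
The classical variational formulae of Schiffer and Rauch [21] state that
$$\delta\Omega_{AB}=\sum_r\operatorname{Res}_r\,u_r\,\omega_A\,\omega_B.\tag{A.2}$$
They hold in holomorphic families, and hence with nilpotent parameters by Taylor expansion. Moving a branch point $x_i$ is the case $u_i=\partial/\partial\Gamma$. It follows that $\delta Z=Z\,\delta W$, so $Ze^{-W}$ is constant under both ordinary and nilpotent deformations.

**Normalisation.** Take a $\theta$-independent surface. Then $e^W=\exp\big(i\pi\sum_{I,J}\tau_{IJ}\,\langle p_I,p_J\rangle\big)$, where $\langle p_I,p_J\rangle$ is the inner product of the loop momenta. Now pinch all $A$-cycles. The leading term of $Z$ is the sphere amplitude of the states $V_{\pm P_I}$ times $\prod_Iq_I^{\langle p_I,p_I\rangle/2}$, where $q_I$ are the sewing parameters. By the degeneration of the period matrix [21], this is also the leading term of $e^W$. The constant is therefore $1$, up to phases that cancel against the right-movers. This proves (A.1).
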